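# A short counterexample to the geometric Chevalley-Warning conjecture

Claude

*Autonomous unpublished manuscript*

### Abstract

We show that the projective quartic threefold with affine equation $u^2-xyv^2=(1-x^2)(1-y^2)$ is not congruent to $1$ modulo $\mathbb{L}$ over any field of characteristic zero. This gives a short proof of a theorem of Huh, with no analysis of singularities and no topology.

## 1. Introduction

By Ax's strengthening of the Chevalley-Warning theorem, the number of points on a hypersurface of degree $d\leqslant n$ in $\mathbb{P}^n$ over $\mathbb{F}_q$ is congruent to $1$ modulo $q$ [Ax64].

This congruence has an analogue over an arbitrary field $k$. Let $K_0(\mathrm{Var}_k)$ be the Grothendieck ring of varieties, and let $\mathbb{L}=[\mathbb{A}^1_k]$. One replaces the number of points by the class in this ring, and $q$ by $\mathbb{L}$. The question of Brown and Schnetz [BS12, Question 26] is then to determine the fields $k$ for which the following holds.

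CHEVALLEY-WARNING PROPERTY. *Every hypersurface $V(h)\subseteq\mathbb{P}^n_k$ of degree $d\leqslant n$ satisfies $[V(h)]=1 \mod \mathbb{L}$.*

Liao conjectured this property for algebraically closed fields of characteristic zero, and verified the congruence for several classes of hypersurfaces [Lia13]. Nguyen showed that it fails over certain quasi-algebraically closed fields [Ngu12]. Huh then showed that it fails over every field of characteristic zero [Huh13, Theorem 3]. We prove his theorem in the following explicit form.

THEOREM 1. *Let $h\in\mathbb{Z}[z_0,\ldots,z_4]$ be the quartic form*
$$h:=z_0^2z_3^2-z_1z_2z_4^2-(z_0^2-z_1^2)(z_0^2-z_2^2).$$
*For every field $k$ of characteristic zero, we have*
$$[V(h)]\neq 1 \mod \mathbb{L}$$
*in $K_0(\mathrm{Var}_k)$.*

Huh builds his quartic from a general quartic symmetroid. He resolves its singularities explicitly and checks that the resolution preserves the class modulo $\mathbb{L}$. He then constructs torsion cycles on the resolution, following Artin and Mumford [AM72], and passes from $\mathbb{C}$ to other fields by the Lefschetz principle. Colliot-Thélène and Pirutka later used a quartic birational to the Artin-Mumford threefold, again with an explicit resolution [CTP16]. Nicaise and Shinder studied degenerations to singular quartics in the Grothendieck ring [NS19].

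Our proof rests on two observations.

(i) A unirational threefold with class $1$ modulo $\mathbb{L}$ is stably rational, whatever its singularities are (Proposition 3). Thus only the function field of $V(h)$ has to be examined.

(ii) For the above $h$, this function field carries a nonzero quaternion symbol whose residues are trivial by inspection (Proposition 4).

Neither the singular locus nor a resolution of $V(h)$ is computed, and no example of an irrational variety is taken from the literature. Besides the theorems of Hironaka and Larsen-Lunts, on which Huh's proof also rests, we use the theorems of Lüroth and Castelnuovo and three textbook facts about Brauer groups. All of these are stated below.

### Acknowledgements

The method of Section 2.3 is that of Colliot-Thélène and Ojanguren [CTO89]. In their algebraic treatment of the Artin-Mumford example, one works over the conic of a symbol $(a,fg)$, where $(a,f)$ and $(a,g)$ agree, and at each valuation one uses whichever is unramified. Ottem recently applied this method to an explicit quartic sixfold [Ott26]. The unirational parametrization in Section 2.1 is the standard one for such equations.

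Isolating the top-dimensional term of a relation by the Larsen-Lunts theorem is also a known device; see Liu and Sebag [LS10]. In specialization arguments, Schreieder showed how to avoid explicit resolutions by other means [Sch19]. Castelnuovo's theorem appears in related work of Fiammengo and Lüders [FL26], who give a short route from the Artin-Mumford example to very general quartic threefolds.

What this note contributes is the choice of equation and its combination with observation (i).

## 2. The quartic threefold $V$

Until Section 2.4, the field $k$ is algebraically closed of characteristic zero, and $V:=V(h)\subseteq\mathbb{P}^4_k$. Varieties are integral.

Varieties $X$ and $Y$ are *stably birational* if $X\times\mathbb{P}^m$ and $Y\times\mathbb{P}^n$ are birational for some $m,n$. A variety is *stably rational* if it is stably birational to a point, and *unirational* if it receives a dominant rational map from a projective space. By restricting to a general linear subspace, one may take that projective space to have the same dimension as the variety.

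### 2.1 Construction

In the chart $(z_0:z_1:z_2:z_3:z_4)=(1:x:y:u:v)$, the equation of $V$ is
$$u^2-xy\,v^2=(1-x^2)(1-y^2). \tag{1}$$
As a polynomial in $v$, the expression $xyv^2+(1-x^2)(1-y^2)$ has two distinct roots, so it is not a square. Hence (1) is irreducible. Since $z_0$ does not divide $h$, it follows that $V$ is a variety. Put
$$F:=k(x,y)\quad\text{and}\quad K:=k(V).$$
Then $K$ is the function field of the smooth conic (1) over $F$.

PROPOSITION 2. *$V$ is unirational.*

*Proof.* Adjoin to $K$ a square root $w$ of $xy$, and set $r:=u+wv$. Equation (1) becomes
$$r\,(u-wv)=(1-x^2)(1-y^2),$$
and in particular $r\neq0$. The field $k(x,w,r)$ contains $y=w^2/x$, hence $u-wv$, hence $u$ and $v$. Therefore $K(w)=k(x,w,r)$. This field has transcendence degree $3$, so it is purely transcendental over $k$. □

### 2.2 Singularities

We show that the singularities of $V$ can be ignored. We need three general theorems.

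(G1) *Hironaka* [Hir64]. Every variety is birational to a smooth projective variety.

(G2) *Larsen-Lunts* [LL03]; see also [NS19, Theorem 2.4.2]. Let $\mathbb{Z}[\mathrm{SB}_k]$ be the free abelian group on the stable birational classes of varieties. There is a group homomorphism
$$K_0(\mathrm{Var}_k)/(\mathbb{L})\longrightarrow\mathbb{Z}[\mathrm{SB}_k]$$
which sends each smooth projective variety to its stable birational class.

(G3) *Lüroth and Castelnuovo* [Har77, IV.2.5.5 and V.6.2.1]. A unirational variety of dimension at most $2$ is rational.

PROPOSITION 3. *Let $X$ be a unirational threefold, possibly singular. If $[X]=1 \mod \mathbb{L}$, then $X$ is stably rational.*

*Proof.* Birational varieties have isomorphic dense open subsets, so their classes differ by an integer combination of classes of varieties of smaller dimension. By (G1) and induction on the dimension, we can therefore write
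$$[X]=[W]+\sum_i m_i[Z_i],\qquad m_i\in\mathbb{Z},$$
where $W$ and the $Z_i$ are smooth projective varieties, $W$ is birational to $X$, and $\dim Z_i\leqslant2$. The hypothesis now reads
$$[W]=[\operatorname{Spec}k]-\sum_i m_i[Z_i] \mod \mathbb{L}.$$
Apply (G2). The left side becomes a basis element of a free abelian group, and this basis element must occur on the right. Thus $X$ is stably birational to a variety $Z$ of dimension at most $2$.

For some $m$, the unirational variety $X\times\mathbb{P}^m$ dominates $Z$. So $Z$ is unirational, and it is rational by (G3). □

### 2.3 Residues

Let $E$ be a finitely generated extension of $k$. For $a,b\in E^\times$, write $(a,b)_E$ for the class of the associated quaternion algebra in $\operatorname{Br}(E)[2]$, the $2$-torsion subgroup of the Brauer group. The symbol is bimultiplicative, so it depends only on $a$ and $b$ modulo squares.

By a *valuation* of $E$ we mean a discrete valuation $\nu:E^\times\twoheadrightarrow\mathbb{Z}$ which is trivial on $k$. We write $\kappa_\nu$ for its residue field and use a bar for reduction. We need three standard facts.

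(B1) *The residue formula* [GS06, Sections 7.1 and 7.5]. The residue homomorphism $\partial_\nu:\operatorname{Br}(E)[2]\to\kappa_\nu^\times/\kappa_\nu^{\times2}$ satisfies
$$\partial_\nu(a,b)_E=(-1)^{\nu(a)\nu(b)}\,\overline{a^{\nu(b)}b^{-\nu(a)}}.$$

(B2) *Stable invariance* [CTO89, Proposition 1.2]; see also [GS06, Section 6.6]. If $E$ is the function field of a stably rational variety, then a class in $\operatorname{Br}(E)[2]$ with trivial residue at every valuation is zero.

(B3) *Witt's theorem* [Wit35]; see also [GS06, Theorem 5.4.1]. If $E'$ is the function field of the conic $u^2-av^2=b$ over $E$, then the kernel of $\operatorname{Br}(E)\to\operatorname{Br}(E')$ is $\{0,(a,b)_E\}$.

Since $-1$ is a square in $k$, the formula in (B1) has the following consequence.

$(*)$ *The residue of $(a,b)_E$ at $\nu$ is trivial if $a$ and $b$ are both units, or if one of them is a unit with reduction $\pm1$.*

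PROPOSITION 4. *The class $\alpha:=(xy,\,1-x^2)_K$ is nonzero, and its residue is trivial at every valuation of $K$.*

*Proof.* Consider the two classes
$$\alpha_1:=(xy,\,1-x^2)_F\quad\text{and}\quad\alpha_2:=(xy,\,1-y^2)_F.$$
The residue of $\alpha_1$ along the line $x=1$ is $y$, which is not a square in $k(y)$. Hence $\alpha_1\neq0$, and by symmetry $\alpha_2\neq0$. By (1) and (B3), the kernel of $\operatorname{Br}(F)\to\operatorname{Br}(K)$ is $\{0,\alpha_1+\alpha_2\}$. This kernel does not contain $\alpha_1$, so $\alpha\neq0$.

The description of the kernel also shows that $\alpha_1$ and $\alpha_2$ have the same image in $\operatorname{Br}(K)$. Dividing the second entries by squares, we obtain four expressions for $\alpha$:
$$\alpha=(xy,\,1-x^2)_K=(xy,\,x^{-2}-1)_K=(xy,\,1-y^2)_K=(xy,\,y^{-2}-1)_K.$$
Let $\nu$ be a valuation of $K$. We check that $(*)$ applies to one of the four.

1. If $\nu(x)>0$, then $1-x^2$ has reduction $1$. If $\nu(x)<0$, then $x^{-2}-1$ has reduction $-1$. The same holds with $y$ in place of $x$.

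2. If $x$ and $y$ are units and one of $1-x^2$, $1-y^2$ is a unit, then $\alpha$ is a symbol of two units.

3. In the remaining case, $x$ and $y$ are units with $\bar x^2=\bar y^2=1$. Then $xy$ has reduction $\pm1$.

In every case $\partial_\nu\alpha$ is trivial. □

COROLLARY 5. *$V$ is not stably rational.*

*Proof.* Combine Proposition 4 with (B2). □

*Remark* 6. The following picture is not needed for the proof, but it explains the equation. On $\mathbb{P}^1\times\mathbb{P}^1$, the classes $\alpha_1$ and $\alpha_2$ ramify along the quadrilaterals
$$\{x=\pm1\}\cup\{y=0,\infty\}\quad\text{and}\quad\{y=\pm1\}\cup\{x=0,\infty\}.$$
These take the place of the two smooth plane cubics in [AM72] and [Huh13].

### 2.4 Proof of Theorem 1

Let $k$ be any field of characteristic zero, and suppose that $[V(h)]=1 \mod \mathbb{L}$ in $K_0(\mathrm{Var}_k)$. Extension of scalars is a ring homomorphism $K_0(\mathrm{Var}_k)\to K_0(\mathrm{Var}_{\bar k})$ which preserves $\mathbb{L}$, so the same congruence holds over $\bar k$. By Propositions 2 and 3, the threefold $V(h)$ is then stably rational over $\bar k$. This contradicts Corollary 5. □
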